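\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\mathbf e}
\newcommand{\vp}{v_{\parallel}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Uniform in Time Propagation of Chaos for Thermostated Kinetic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ particles on a torus, driven by a constant field $E$, scattered at random without change of speed, and coupled by a Gaussian thermostat. For a constant collision rate, Bonetto, Carlen, Esposito, Lebowitz and Marra proved propagation of chaos at fixed times, starting from product data with four moments. We prove it uniformly in time, for every $E\ne0$ and for chaotic data with convergent energy. For their data the error is $O(N^{-1/2})$ on Lipschitz observables and $O(N^{-1})$ on smooth ones, and both exponents are attained. For hard-sphere collisions we obtain the rate $N^{-1/2}$ on bounded time intervals for every field, and uniformly in time when the field is weak or strong. In all the uniform cases the nonequilibrium steady state is chaotic. An example shows that uniformity in time fails for some other collision rates.
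\end{abstract}

\section{Introduction}

A kinetic equation describes a large system of particles for as long as the particles stay nearly independent. Kac \cite{Kac} made this idea precise as ``propagation of chaos'' (POC). Most proofs of POC have errors that grow exponentially in time, and so say nothing about the steady state. This matters especially for driven systems, whose steady state is the main object of interest and is not known explicitly.

We consider the Drude--Lorentz model of conduction with a Gaussian thermostat and random ``virtual'' collisions. It was introduced in \cite{BDLR}, with the hard-sphere collision rate $|v|$, and a self-consistent Vlasov--Boltzmann equation (VBE) was derived there heuristically. Bonetto, Carlen, Esposito, Lebowitz and Marra \cite{BCELM} justified the VBE for a constant, or Maxwellian, rate. They showed that for product data with a finite fourth moment the two-particle marginal factorizes at each fixed time. Their estimates grow exponentially in time. They remark that chaotic data could be handled too, and leave hard spheres for later work.

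Carlen, Mustafa and Wennberg \cite{CMW} then treated the thermostated Kac model, and Castorrini \cite{Ca} has recently obtained a mean-field limit for deterministic scatterers. These results also concern bounded times. The uniform estimate of \cite{CT} is for a Kac model coupled to a heat bath, which is a different mechanism. Bonetto and Lebowitz \cite{BL} studied the stationary hard-sphere VBE, and state without proof that its solution attracts all others. Bonetto and Loss \cite{BLo} proved that the formal zero-field limit of the $N$-particle steady state is chaotic, and pointed out the lack of a time-uniform POC.

In this paper we prove POC uniformly in time, in phase space and with the optimal order in $N$, for the model of \cite{BCELM} with any nonzero field. We prove POC on bounded time intervals for a class of rates that includes hard spheres, and uniformly in time for hard spheres in weak and in strong fields. \emph{We do not settle uniformity in time for hard spheres in intermediate fields.} Theorem~\ref{counter} shows that the answer must depend on the particular form of the rate.

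Following \cite{BCELM}, we compare the particles with independent ones, but we do so through the backward equation instead of along paths. The difference of the two friction coefficients then solves a scalar Volterra equation. That stability of the limit equation should give uniform POC is a known principle; see Mischler and Mouhot \cite{MM} and, for linearized stability and the order $1/N$, Delarue and Tse \cite{DT}. Our main task is to prove this stability for hard spheres in a weak field. We turn a change of friction into a change of collision rate, and bound its effect by the entropy production of the steady state, which equals the rate of phase space contraction. This is in the spirit of the fluctuation-response inequalities for jump processes \cite{KCPL}.

\subsection{The thermostated particle system}

Fix $d\ge1$ and $E\in\R^d\setminus\{0\}$. We write $\e=E/|E|$, $z=(q,v)\in\T^d\times\R^d$, $\hat v=v/|v|$, $\vp=\e\cdot v$, $\jv=1+|v|$ and $\mu(\varphi)=\int\varphi\dd\mu$. Between collisions the configuration $Z=(z_1,\dots,z_N)$ obeys
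\begin{equation}\label{motion}
\dot q_i=v_i,\qquad \dot v_i=E-\alpha_Nv_i,\qquad
\alpha_N=\frac1{Nu_N}\sum_{j=1}^NE\cdot v_j,\qquad u_N=\frac1N\sum_{j=1}^N|v_j|^2 .
\end{equation}
The energy $u_N$ is conserved, and we assume that it is positive almost surely.

A particle with velocity $v$ collides at rate $\nu(|v|)$. Throughout, $\nu\in C^1[0,\infty)$, $\nu'$ is bounded, and $\nu(r)>0$ for $r>0$. In a collision $v$ becomes $v'=\mathsf R_nv=v-2(v\cdot n)n$, where $n\in S^{d-1}$ has the probability density $k(\hat v\cdot n)$ and $k$ is even. No regularity or lower bound is assumed for $k$. For $d=1$, $v'=-v$. Put
\[
K\varphi(q,v)=\int\varphi(q,\mathsf R_nv)\,k(\hat v\cdot n)\dd n .
\]
The operator $K$ is symmetric with respect to Lebesgue measure, and $Kv=(1-\rho)v$ with $\rho=2\int(\hat v\cdot n)^2k\dd n\in(0,2]$. The VBE with energy $u$ is
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_qf+\nabla_v\cdot\big[(E-\alpha(t)v)f\big]=\nu\,(Kf-f),\qquad \alpha(t)=\frac{f_t(E\cdot v)}u .
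\end{equation}
Its measure solutions are constructed in Appendix~\ref{app}.

Let $W^N_t$ be the law of $Z(t)$, always symmetric in the particles, and let $W^{N,\ell}_t$ be its $\ell$-particle marginal. The data are \emph{$f_0$-chaotic} if $W_0^{N,\ell}\to f_0^{\otimes\ell}$ weakly for each $\ell$. We use the Wasserstein distance
\[
\cW(\mu,\tilde\mu)=\sup\big\{\mu(\Phi)-\tilde\mu(\Phi):\ \Phi\in C^1,\ |\nabla_{z_i}\Phi|\le1\text{ for }i\le\ell\big\}.
\]
With $\varepsilon_0=\varepsilon_0(d,k)>0$ small enough, we single out two cases:
\[
\text{(M)}\quad\nu\equiv1;\qquad\qquad
\text{(H)}\quad\nu(r)=r,\ \text{ and either }|E|\le\varepsilon_0u\text{ or }|E|\ge u/\varepsilon_0 .
\]

\begin{thm}\label{chaos}
Let $f_0$ be a probability measure on $\T^d\times\R^d$ with $0<u:=f_0(|v|^2)<\infty$, and let $f_t$ solve \eqref{BE}. Let $I=[0,\infty)$ in the cases {\rm(M)} and {\rm(H)}, and otherwise let $I=[0,T]$ with any $T<\infty$.
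\begin{enumerate}
\item[(a)] If the data are $f_0$-chaotic and $\EE|u_N-u|\to0$, in particular if $W_0^N=f_0^{\otimes N}$, then for every $\ell$
\[
\lim_{N\to\infty}\ \sup_{t\in I}\ \cW(W_t^{N,\ell},f_t^{\otimes\ell})=0 .
\]
\item[(b)] If $W^N_0=f_0^{\otimes N}$ and $f_0(|v|^4)<\infty$, there is $C$ such that for all $\ell\le N$
\[
\sup_{t\in I}\ \cW(W_t^{N,\ell},f_t^{\otimes\ell})\le\frac{C\ell}{\sqrt N}.
\]
\item[(c)] In the cases {\rm(M)} and {\rm(H)}, the VBE has a unique stationary solution $f_*$ of energy $u$, and $f_t\to f_*$ weakly. Every symmetric stationary law $W_*^N$ of the particle system on $\{u_N=u\}$ satisfies $\cW(W_*^{N,\ell},f_*^{\otimes\ell})\le C\ell/\sqrt N$.
\end{enumerate}
\end{thm}

\begin{thm}\label{sharp}
Let $\nu\equiv1$ and let the data be as in Theorem~\ref{chaos}(b). There is $C$ such that, for all $\ell\le N$ and all $\Phi\in C^2$ with $|\nabla_{z_i}\Phi|\le1$ and $|\nabla_{z_i}\nabla_{z_j}\Phi|\le1$ for $i,j\le\ell$,
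\begin{equation}\label{weak}
\sup_{t\ge0}\big|W_t^{N,\ell}(\Phi)-f_t^{\otimes\ell}(\Phi)\big|\le\frac{C\ell^2}N .
\end{equation}
If $f_0$ is the point mass at $(0,\sqrt u\,\e)$, then neither \eqref{weak} nor Theorem~\ref{chaos}(b) holds with a smaller order in $N$.
\end{thm}

\begin{thm}\label{counter}
Let $d=1$ and $E=1$. There are a smooth, bounded, positive, nondecreasing rate $\nu$ and data as in Theorem~\ref{chaos}(a) such that $\limsup_{N\to\infty}\sup_{t\ge0}\cW(W^{N,1}_t,f_t)>0$.
\end{thm}

Section~\ref{secB} studies independent particles and states two intermediate theorems. These are proved in Sections~\ref{seccomp} and~\ref{secstab}, and the results above are deduced in Section~\ref{secchaos}. Positive constants $C,c$ may change from line to line.

\section{The B process.}\label{secB}

As in \cite{BCELM}, the particle system is called the A process. The \emph{B process} with a given bounded continuous friction $a(t)$ is the one-particle Markov process with generator
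\[
L_{a(t)}=v\cdot\nabla_q+(E-a(t)v)\cdot\nabla_v+\nu\,(K-1).
\]
Its propagator is $P^a_{s,t}$, or simply $P_{s,t}$. Collisions conserve the speed, so
\begin{equation}\label{speed}
|v(t)|\le e^{-\int_s^ta}|v(s)|+|E|\int_s^te^{-\int_r^ta}\dd r .
\end{equation}
The same holds in the A process with $a=\alpha_N$. If $\dot R\ge|E|-aR$, the B process cannot leave the family of sets $\Omega_r=\{|v|\le R(r)\}$. We write $\|\cdot\|_r$ for the supremum norm on $\Omega_r$.

\subsection{Gradient bounds.}

The first-order bound on $K$ below is a version of Tanaka's coupling \cite{Ta}.

\begin{lm}\label{grad}
On any ball centered at $v=0$, $K$ preserves $C^1$ and $C^2$, and it increases neither $\sup|\nabla_v\varphi|$ nor $\sup|\nabla_v^2\varphi|$ (operator norm). If $\varphi\in C^1$, then $\psi_s=P_{s,t}\varphi$ is a $C^1$ solution of $(\partial_s+L_a)\psi=0$, and it depends continuously in $C^1_{\rm loc}$ on $(E,a)\in\R^d\times C[s,t]$. Moreover $\nabla_q\psi_s=P_{s,t}\nabla_q\varphi$, and
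\begin{equation}\label{g1}
\|\nabla_v\psi_s\|_s\le e^{-\int_s^ta}\|\nabla_v\varphi\|_t+\int_s^te^{-\int_s^ra}\Big(\|\nabla_q\psi_r\|_r+\|\nu'\|_\infty\|K\psi_r-\psi_r\|_r\Big)\dd r .
\end{equation}
If $\nu\equiv1$ and $\varphi\in C^2$, then $\psi_s\in C^2$ and
\begin{equation}\label{g2}
\|\nabla^2_v\psi_s\|_s\le e^{-2\int_s^ta}\|\nabla^2_v\varphi\|_t+2\int_s^te^{-2\int_s^ra}\|\nabla_v\nabla_q\psi_r\|_r\dd r .
\end{equation}
\end{lm}

\begin{proof}
The claims on $K$ are trivial for $d=1$. For $d\ge2$, $K$ maps polynomials to polynomials by the Funk--Hecke theorem, so by density it is enough to prove the bounds for polynomials.

Fix a plane $\Pi$ through $0$, and let $J$ be its rotation by $\pi/2$. The law of $v'$ is invariant under the isometries that fix $v$. Hence, for $v\in\Pi$, we can write $v'=Bv+|v|w$ with $B=b_1+b_2J$, $w\in\Pi^\perp$ and $b_1^2+b_2^2+|w|^2=1$. The law of $(b_1,b_2,w)$ does not depend on $v$ and is invariant under $w\mapsto-w$. Move $v$ at unit speed along a line in $\Pi$, and put $r=|v|>0$. Then
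\[
|\dot v'|^2=1-|w|^2(1-\dot r^2)\le1,\qquad \ddot v'=\ddot r\,w,\qquad r\ddot r=1-\dot r^2 .
\]
This gives the first-order bound. If $|\nabla^2\varphi|\le1$, the symmetry of $w$ gives
\[
|\EE\,w\cdot\nabla\varphi(v')|=\big|\EE\,w\cdot\big(\nabla\varphi(v')-\nabla\varphi(Bv)\big)\big|\le r\,\EE|w|^2 .
\]
So the second derivative of $K\varphi$ along the line has modulus at most $\EE|\dot v'|^2+r\ddot r\,\EE|w|^2=1$.

Now let $\bar\nu$ bound $\nu$ on the sets $\Omega_r$, and write $\nu(K-1)=\bar\nu(\widetilde K-1)$. Since $K\psi-\psi$ vanishes at $v=0$, the operator $\widetilde K$ is bounded on $C^1$, and
\[
\|\nabla_v\widetilde K\psi\|_r\le\|\nabla_v\psi\|_r+\bar\nu^{-1}\|\nu'\|_\infty\|K\psi-\psi\|_r .
\]
With $\Psi_{s,r}$ the affine flow between collisions,
\[
\psi_s=e^{-\bar\nu(r-s)}\psi_r\circ\Psi_{s,r}+\bar\nu\int_s^re^{-\bar\nu(r'-s)}(\widetilde K\psi_{r'})\circ\Psi_{s,r'}\dd r' .
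\]
For $r=t$ the iteration of this identity converges in $C^1$, and in $C^2$ in the second case. This gives the regularity and the continuity. Differentiating in $v$ and letting $s\uparrow r$ gives the differential forms of \eqref{g1} and \eqref{g2}.
\end{proof}

\subsection{Mixing in phase space.}

The \emph{overlap} of two measures is the mass of their minimum. We use the following standard fact; see \cite{ABP} for stronger versions.
\begin{itemize}
\item[(F)] Let $\Xi_j\to\Xi$ in $C^1_{\rm loc}$ be maps between manifolds, and let $p_j\to p$ in $L^1$. If $\Xi$ is a submersion almost everywhere, then the image of $p_j$ under $\Xi_j$ converges in total variation to the image of $p$ under $\Xi$.
\end{itemize}
To see it, reduce to a continuous $p$ supported near a regular point, complete $\Xi$ to a local diffeomorphism, and change variables. The use of jump times to produce a submersion is familiar for piecewise deterministic processes \cite{BH,BLMZ}.

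\begin{lm}\label{mix}
Let $a_*>0$. There are $T,\kappa,c>0$ such that, if $|a-a_*|\le\kappa$ on $[s,s+T]$, then $P_{s,s+T}(z,\cdot)$ and $P_{s,s+T}(\tilde z,\cdot)$ have overlap at least $c$ whenever
\[
\text{\rm(i)}\ \ |v|,|\tilde v|\le2|E|/a_*,\qquad\text{or}\qquad\text{\rm(ii)}\ \ \nu\equiv1\text{ and }v=\tilde v .
\]
\end{lm}

\begin{proof}
Take $s=0$ and consider histories $\omega=(t_i,n_i)_{i\le m}$ with exactly $m=4d$ collisions in $(0,1)$. Their density is
\[
p(\omega)=e^{-\int_0^1\nu(|v(t)|)\dd t}\prod_i\nu(|v(t_i^-)|)\,k(\hat v(t_i^-)\cdot n_i).
\]
The endpoint has the form $q(1)=q+\mathsf Av+\mathsf c$, $v(1)=e^{-\int_0^1a}\mathsf R_{n_m}\cdots\mathsf R_{n_1}v+\mathsf b$. Here $\mathsf A,\mathsf b,\mathsf c$ are $C^1$ functions of $\omega$, and they depend continuously on $a$ in that topology. For $(x,y)\in\R^d\times[0,\infty)$, not both zero, put
\[
\Xi_{x,y}(\omega)=(n_1,\dots,n_m,\ \mathsf Ax+y\mathsf c,\ \mathsf b).
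\]

We claim that for $a\equiv a_*$ the derivative of $\Xi_{x,y}$ in the times has rank $2d$ almost everywhere. By analyticity it is enough to find one such $\omega$, and coinciding times are allowed. Take $2d$ pairs of collisions, the two members of a pair having the same $(t,n)$. Each pair cancels, so the path is a free flight. Delaying the second member of a pair changes $(q,v)$ at the rate $-2\big((v(t)\cdot n)n,(E\cdot n)n\big)$. In free flight $q+v/a_*$ has the constant derivative $v_*=E/a_*$. Hence $(\mathsf Ax+y\mathsf c+y\mathsf b/a_*,\ \mathsf b)$ changes at the rate
\[
-2\Big(\big[(e^{-a_*t}(x-yv_*)+2yv_*)\cdot n\big]\,n,\ \ e^{-a_*(1-t)}(E\cdot n)\,n\Big).
\]
Suppose that $E\cdot n\ne0$, and that $x\cdot n\ne0$ if $y=0$. Then the two scalar coefficients are linearly independent functions of $t$. A basis of such vectors $n$, with two suitable times for each, proves the claim.

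The map $\hat v\mapsto k(\hat v\cdot\,\cdot\,)$ is continuous into $L^1(S^{d-1})$, and $v(t_i^-)\ne0$ for almost every $\omega$. Changing one factor at a time, we see that $p$ is continuous in $L^1$ at each point $(v,a_*)$. By (F) and compactness there is $\kappa\in(0,a_*/2)$ such that, in case (i), the laws at time $1$ have overlap at least $c$ if $|z-\tilde z|\le\kappa$ and $|a-a_*|\le\kappa$.

In case (ii) put $(x,y)=(v,1)/\jv$. Now $p$ depends only on the directions $\hat v(t_i^-)$, so it extends continuously to the compact set $\{|x|+y=1,\ y\ge0\}$. The endpoint is a function of $\Xi_{x,y}$, and a shift of $q$ by $h$ amounts to a shift of $\mathsf Ax+y\mathsf c$ by $yh$, with $y\le1$. So (F) gives the same overlap for $|q-\tilde q|\le\kappa$, uniformly in $v\in\R^d$.

By translation invariance, two particles with equal velocities can thus be coupled so that, with probability $c$, after unit time their velocities are again equal and their positions are equal or closer by $\kappa$. A bounded number of such steps proves (ii). In case (i) the ball is invariant. We first let both particles fly without collisions until $|v-\tilde v|\le\kappa$, use one step to equalize the velocities, and continue as before.
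\end{proof}

\begin{prop}[Decay of Gradients]\label{decay}
Suppose that $a(t)\to a_*>0$ as $t\to\infty$. Then, for $0\le s\le t$ and $\varphi\in C^1$ with $|\nabla\varphi|\le1$,
\begin{equation}\label{d1}
|\nabla P_{s,t}\varphi(z)|+|P_{s,t}\varphi(z)-P_{s,t}\varphi(0)|\le C\jv e^{-c(t-s)} .
\end{equation}
If also $\nu\equiv1$, then for all $\varphi$ in $C^1$, respectively $C^2$,
\begin{equation}\label{d2}
\sup_{|v|\le R}|\nabla P_{s,t}\varphi|\le Ce^{-c(t-s)}\sup_{|v|\le C(1+R)}|\nabla\varphi|,\qquad
\|\nabla^2P_{s,t}\varphi\|_\infty\le Ce^{-c(t-s)}\|\nabla^2\varphi\|_\infty .
\end{equation}
For any bounded $a$, \eqref{d1} holds for $t-s\le T$, with $C$ depending on $T$ and $\sup|a|$ but not otherwise on $a$.
\end{prop}

\begin{proof}
Let $\dot R=|E|-aR$ with $R(s)=R$. Then $e^{-\int_s^ra}\le Ce^{-a_*(r-s)/2}$ and $R(r)\le C(1+Re^{-a_*(r-s)/2})$. Lemma~\ref{mix}(i) applies on $\Omega_r$ once $r-s\ge C\log(2+R)$. So for small $c$, continuous $\chi$ and $s\le r\le t$,
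\[
\osc_{\Omega_r}P_{r,t}\chi\le C\min\{1,(1+R)e^{-c(t-r)}\}\,\osc_{\Omega_t}\chi .
\]
For $\chi=\varphi$ the last oscillation is at most $C(1+Re^{-c(t-s)})$. For a component $\chi$ of $\nabla_q\varphi$ it is at most $2$, and $P_{r,t}\chi$ has mean zero in $q$. Thus $\osc_{\Omega_r}\psi_r$ and $\|\nabla_q\psi_r\|_r$ are at most $C(1+R)e^{-c(t-r)}$, and \eqref{g1} gives \eqref{d1}. For $t-s\le T$ no mixing is needed.

Let $\nu\equiv1$. The two laws in Lemma~\ref{mix}(ii) have the same velocity marginal, and this remains true after their minimum is removed. So the largest oscillation in $q$ at fixed $v$ contracts by $1-c$ in each step, and $\|\nabla_q\psi_r\|_r\le Ce^{-c(t-r)}\|\nabla_q\varphi\|_t$. Now \eqref{g1} gives the first bound in \eqref{d2}. Applied to $\nabla_q\varphi$, that bound controls $\nabla\nabla_q\psi_r$, and \eqref{g2} gives the second.
\end{proof}

In particular, a constant friction $a_*>0$ has a unique invariant law. It is uniform in $q$ and supported in $\{|v|\le|E|/a_*\}$. The results above also apply to each variable of a function of several particles.

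\subsection{Comparison with the A process.}

Let $D=v\cdot\nabla_v$, summed over the particles if there are several. Let $f_t$ and $\tilde f_t$ be laws of B processes of finite energy, with frictions $a$ and $\tilde a$. The backward equation gives
\begin{equation}\label{duh}
(\tilde f_t-f_t)(\varphi)=(\tilde f_s-f_s)(P^a_{s,t}\varphi)-\int_s^t(\tilde a-a)(r)\,\tilde f_r(DP^a_{r,t}\varphi)\dd r .
\end{equation}

The velocities evolve autonomously, and we use the same letter for a measure and its velocity marginal. Let $\cP_u$ be the weakly compact set of probability measures on $\R^d$ with $f(|v|^2)\le u$. With $u$ as a fixed parameter, \eqref{BE} defines a continuous semiflow on $\cP_u$ that has a stationary point (Appendix~\ref{app}). A solution in $\cP_u$ defined for all $t\in\R$ is called \emph{entire}. We call the VBE \emph{stable} if the following conditions hold.
\begin{itemize}
\item[(S1)] There is $a_*>0$ such that $\alpha\equiv a_*$ for every entire solution.
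\item[(S2)] Let $f_*$ be the invariant law for the friction $a_*$, and $\eta(t)=f_*\big(DP^{a_*}_{0,t}(E\cdot v)\big)$. Then $\hat\eta(\xi)=\int_0^\infty e^{-\xi t}\eta(t)\dd t$ differs from $-u$ whenever $\re\xi\ge0$.
\end{itemize}
Under (S1), $f_*$ is the only entire solution, by \eqref{d1}, and $f_*(|v|^2)=u$, by \eqref{energy}. Moreover $f_t\to f_*$ and $\alpha(t)\to a_*$ uniformly in $f_0\in\cP_u$. Otherwise a diagonal argument applied to time shifts would produce a second entire solution.

Now let $f_t$ be as in Theorem~\ref{chaos}, let $P_{s,t}=P^\alpha_{s,t}$, and let $\mu_t$ be the empirical measure of the A process. For $0<\kappa_0\le u/2$ put
\[
G=\{|u_N-u|\le\kappa_0\},\qquad \EE_GY=\EE[1_GY],\qquad\|Y\|=(\EE_GY^2)^{1/2},
\]
and
\begin{gather*}
\delta(t)=\alpha_N(t)-\alpha(t),\qquad h_{s,t}=P_{s,t}(E\cdot v),\\
m_N(t)=\EE_G\,\mu_t(\jv^3),\qquad \cE_N(t)=\|u_N-u\|+\|(\mu_0-f_0)(h_{0,t})\| .
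\end{gather*}
On $G$ the friction $\alpha_N$ is bounded, and $\mu_t(\jv^3)\le C\sqrt N$ because $|v_i|^2\le Nu_N$.

\begin{thm}[Comparison of the Two Frictions]\label{comp}
For $I=[0,T]$ and any initial law,
\begin{equation}\label{compeq}
\sup_{t\in I}\|\delta(t)\|\le C\Big(\sup_{t\in I}\cE_N(t)+\sqrt{m_N(0)/N}\Big).
\end{equation}
If the VBE is stable and $\kappa_0$ is small enough, this holds with $I=[0,\infty)$. In that case $\|\alpha_N-a_*\|\le C/\sqrt N$ under every stationary law on $\{u_N=u\}$.
\end{thm}

\begin{thm}[Stability]\label{stab}
The VBE is stable in the cases {\rm(M)} and {\rm(H)}.
\end{thm}

\section{Proof of Theorem \ref{comp}.}\label{seccomp}

\subsection{Bounded times.}\label{bounded}

For $\varphi\in C^1$ with bounded gradient, Dynkin's formula for $\mu_s(P_{s,t}\varphi)$ gives
\begin{equation}\label{emp}
(\mu_t-f_t)(\varphi)=(\mu_0-f_0)(P_{0,t}\varphi)+M_t-\int_0^t\delta(s)\,\mu_s(DP_{s,t}\varphi)\dd s ,
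\end{equation}
where $M_t$ is the final value of a martingale in $s$. A particle collides at rate at most $C\jv$, and by \eqref{d1} the resulting jump is at most $C\jv e^{-c(t-s)}/N$. Hence
\begin{equation}\label{mart}
\|M_t\|^2\le\frac CN\int_0^te^{-2c(t-s)}m_N(s)\dd s,\qquad |\mu_s(DP_{s,t}\varphi)|\le Ce^{-c(t-s)}\ \text{ on }G .
\end{equation}
The second bound uses only \eqref{d1} and the conservation of energy. For $\varphi=E\cdot v$ we obtain the Volterra equation
\begin{equation}\label{volt}
u\,\delta(t)+\int_0^t\mu_s(Dh_{s,t})\,\delta(s)\dd s=(u-u_N)\alpha_N(t)+(\mu_0-f_0)(h_{0,t})+M_t .
\end{equation}
By \eqref{speed}, $m_N(s)\le Cm_N(0)$ for $s\le T$, and Gronwall's lemma gives \eqref{compeq}. The constant is uniform in $f_0$ and locally uniform in $u$.

\subsection{A technical lemma.}

\begin{lm}\label{tech}
Assume {\rm(S1)}, and let $\mathcal U$ be a weak neighborhood of the velocity law $f_*$. If $\kappa_0$ is small enough, there are $T,C,c$ such that for all $t\ge0$
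\[
\PP\big(G\cap\{\mu_{t+T}\notin\mathcal U\}\big)\le\frac{Cm_N(t)}N,\qquad m_N(t)\le C\big(1+e^{-ct}m_N(0)\big).
\]
\end{lm}

\begin{proof}
We may take $\mathcal U=\{\mu:|(\mu-f_*)(\varphi_i)|<2\text{ for all }i\}$, with finitely many $\varphi_i\in C^1_c$. Choose $T$ so that every solution in $\cP_u$ has $|(f_T-f_*)(\varphi_i)|<1$ and $\int_0^T\alpha>2$. By continuity and compactness, this remains true when $u$ is replaced by any $u'$ with $|u'-u|\le\kappa_0$, if $\kappa_0$ is small.

Condition on $Z(t)$, and apply Section~\ref{bounded} to the solution with initial datum $\mu_t$ and energy $u'=u_N$. For this solution $\cE_N=0$. By \eqref{compeq}, \eqref{emp}, \eqref{mart} and Chebyshev's inequality, the events $\{\mu_{t+T}\notin\mathcal U\}$ and $\{\int_t^{t+T}\alpha_N<1\}$ have conditional probability at most $C\mu_t(\jv^3)/N\le C/\sqrt N$ on $G$. This proves the first bound. With \eqref{speed} it also gives
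\[
\EE_G\,\mu_{t+T}(|v|^3)\le\big(4e^{-3}+CN^{-1/2}\big)\,\EE_G\,\mu_t(|v|^3)+C .
\]
Iteration proves the second bound for large $N$. For the remaining $N$ it follows from $m_N\le C\sqrt N$.
\end{proof}

\subsection{Unbounded times.}

Assume stability. For $0<\kappa\le1$, let $\eta_\kappa(\tau)$ be the supremum of $|\mu(Dh_{s,s+\tau})-\eta(\tau)|$ over all $s\ge1/\kappa$ and all $\mu\in\cP_{u+\kappa}$ within Prokhorov distance $\kappa$ of $f_*$. By \eqref{d1}, $\eta$ and $\eta_\kappa$ are $O(e^{-c\tau})$, uniformly in $\kappa$.

Moreover $\eta_\kappa(\tau)\to0$ as $\kappa\to0$. Indeed, by Lemma~\ref{grad}, $Dh_{s,s+\tau}\to DP^{a_*}_{0,\tau}(E\cdot v)$ locally uniformly as $s\to\infty$. These functions are $O(\jv^2)$, and $|v|^2$ is uniformly integrable along any such sequence of measures because $f_*(|v|^2)=u$.

The Paley--Wiener theorem \cite[Ch.~2, Thm.~4.1]{GLS} states that for $\eta\in L^1(0,\infty)$ satisfying (S2) there is $\varrho\in L^1(0,\infty)$ such that $u\delta+\eta*\delta=\zeta$ implies $\delta=\zeta/u+\varrho*\zeta$. Put $C_1=1/u+\|\varrho\|_{L^1}$, and fix $\kappa$ with $C_1\int\eta_\kappa\le1/2$. Apply Lemma~\ref{tech} to the Prokhorov ball $\mathcal U$ of radius $\kappa$, with $\kappa_0\le\kappa$, and put $s_0=\max\{T,1/\kappa\}$.

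In \eqref{volt} we replace the kernel by $\eta(t-s)$. The error is at most $\eta_\kappa(t-s)$ if $s\ge s_0$ and $\mu_s\in\mathcal U$, and it is always at most $Ce^{-c(t-s)}$. Since $\delta$ is bounded on $G$, Lemma~\ref{tech} and \eqref{mart} show that $\zeta=u\delta+\eta*\delta$ satisfies
\[
\|\zeta(t)\|\le\int_0^t\eta_\kappa(t-s)\|\delta(s)\|\dd s+C\cE_N(t)+Ce^{-ct}\sup_{s\le s_0}\|\delta(s)\|+C\sqrt{\frac{1+e^{-ct}m_N(0)}N}.
\]
Now $\sup_t\|\delta(t)\|$ is finite and at most $C_1\sup_t\|\zeta(t)\|$, so the first term can be absorbed. Section~\ref{bounded} controls the third. This proves \eqref{compeq} for $I=[0,\infty)$.

For a stationary law take $f_t\equiv f_*$. Then $\|\delta(t)\|$ is constant, and $\cE_N(t)\to0$ by \eqref{d1}. The same argument with $\limsup_{t\to\infty}$ in place of $\sup_t$ gives $\|\delta\|\le C/\sqrt N$. \qed

\section{Proof of Theorem \ref{stab}.}\label{secstab}

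Positions play no role in this section.

\subsection{Maxwellian collisions.}

For $\nu\equiv1$ the current solves a closed equation, as observed in \cite{BCELM}:
\begin{equation}\label{ric}
\dot\alpha=|E|^2/u-\alpha^2-\rho\alpha .
\end{equation}
On the interval $|\alpha|\le|E|/\sqrt u$ the right side has a single zero $a_*>0$, is positive to its left, and is negative to its right. Any other solution leaves the interval backward in time, which gives (S1). Also $\eta(t)=ua_*e^{-(a_*+\rho)t}$, so $\re\hat\eta(\xi)>0$ for $\re\xi\ge0$. This gives (S2).

\subsection{Hard spheres in a strong field.}

Let $\nu(r)=r$. Rescaling velocity and time, we may take $u=1$ and $E=\varepsilon\e$, where $\varepsilon$ is the original value of $|E|/u$. For large $\varepsilon$ we rescale time once more, so that $E=\e$ and the rate is $\sigma|v|$ with $\sigma=1/\varepsilon$. A solution in $\cP_1$ satisfies
\[
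\dot\alpha=1-\alpha^2-\rho\sigma f_t(|v|\vp),\qquad f_t(|v|\vp)\le\min\big\{1,\ \alpha+\sqrt{2-2|\alpha|}\big\}.
\]
The last bound follows from $f_t((|v|-1)^2)\le2-2|\alpha|$. For small $\sigma$ we get $\dot\alpha\ge3\rho\sigma/8$ on $[-1,-7/8]$ and $\dot\alpha\ge\sigma$ on $[-7/8,1-3\sigma]$. So an entire solution has $1-3\sigma\le\alpha\le1$, and by \eqref{speed} it is supported in the invariant ball $|v|\le2$.

On this ball $\|K\psi-\psi\|_\infty\le4\|\nabla\psi\|_\infty$, so \eqref{g1} gives $\|\nabla P_{s,t}\varphi\|_\infty\le e^{-(1-7\sigma)(t-s)}\|\nabla\varphi\|_\infty$. Since $\partial_th_{s,t}=1-\alpha(t)h_{s,t}-\rho\sigma P_{s,t}(|v|\vp)$, it follows that $\nabla h_{s,t}=e^{-(t-s)}\e+O(\sigma e^{-(t-s)/2})$. Thus, for any entire solution $\tilde f$,
\begin{equation}\label{strong}
\tilde f_s(Dh_{s,t})=e^{-(t-s)}+O(\sigma e^{-(t-s)/2}).
\end{equation}
Let $x=\tilde\alpha-\alpha$ and $y(t)=\int_{-\infty}^te^{-(t-s)}x(s)\dd s$. By \eqref{duh} with $s\to-\infty$, $|x+y|\le C\sigma\sup|x|$. As $y$ is bounded and $\dot y=-2y+(x+y)$, we get $\sup|x|\le C\sigma\sup|x|$, so $x=0$ for small $\sigma$. All entire solutions, including time shifts of each other, therefore have the same friction. This is (S1). Finally \eqref{strong} gives $1+\hat\eta(\xi)=1+(1+\xi)^{-1}+O(\sigma)\ne0$, which is (S2).

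\subsection{Hard spheres in a weak field: the diffusion limit.}

From now on $u=1$, $E=\varepsilon\e$, and the rate is $|v|$. We let $\varepsilon\to0$ along an arbitrary sequence, and prove stability for all but finitely many terms. Frictions and solutions depend on $\varepsilon$, but constants do not.

Let $\gamma$ be the probability law on $(0,\infty)$ proportional to $r^{d-1}e^{-c_dr^3}\dd r$, and let $\gamma_p=\gamma(r^p)$, with $c_d$ chosen so that $\gamma_2=1$. This is the profile found in \cite{BL}. Put $\bar a=1/(\rho\gamma_3)$. Integration by parts gives $(d+p)\gamma_p=3c_d\gamma_{p+3}$. Since moments are log-convex, $\gamma_4\le\gamma_5/\gamma_3=(d+2)/d$, that is,
\begin{equation}\label{var}
\Var_\gamma(r^2)\le2/d .
\end{equation}

Diffusion limits of the following kind are known for the Lorentz gas in a field \cite{RT,CD}, and for the thermostated system at fixed $N$ \cite{BCKL}. We need one for a time-dependent friction. Put
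\[
A(t)=\int_0^ta,\qquad\theta(t)=\frac{3\varepsilon^2}\rho\int_0^te^{3A}.
\]

\begin{lm}\label{diff}
Suppose that $\sup|a|=o(\varepsilon)$, and that $|A|\le C$ on an interval $[0,t_\varepsilon]$ with $t_\varepsilon\le C\varepsilon^{-2}$. On this interval, for deterministic $v(0)$,
\begin{equation}\label{mom}
\EE\big(e^{3A(t)}|v(t)|^3-|v(0)|^3\big)^2\le C\langle v(0)\rangle^3 .
\end{equation}
If $v(0)$ converges, then the path $e^{3A}|v|^3$, as a function of $\theta$, converges in law to the squared Bessel process
\begin{equation}\label{besq}
\dd X=\dd\theta+\sqrt{6X/d}\,\dd B_\theta .
\end{equation}
\end{lm}

\begin{proof}
We have $L_a|v|^3=3\varepsilon|v|\vp-3a|v|^3$ and $L_a\vp=\varepsilon-a\vp-\rho|v|\vp$. So $Y=e^{3A}(|v|^3+3\varepsilon\vp/\rho)$ satisfies
\[
\dd Y=\big(1+2a\vp/\varepsilon\big)\dd\theta+\dd M,\qquad \dd\langle M\rangle=\frac3\rho e^{3A}|v|\,Q(v)\dd\theta,
\]
where $M$ is a martingale and $Q(v)=\int(\vp'-\vp)^2k\dd n$. Since $\jv^3\le C(1+Y)$, Gronwall's lemma gives $\EE\langle v(t)\rangle^3\le C\langle v(0)\rangle^3$. The display then gives \eqref{mom}.

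The function $Q$ is a quadratic form, and $\int|v'-v|^2k\dd n=2\rho|v|^2$. Hence $Q=2\rho|v|^2/d+Q_0$ with $Q_0$ harmonic. For $d=1$, $Q_0=0$. For $d\ge2$, the Funk--Hecke theorem gives $KQ_0=(1-\rho_2)Q_0$, and $\rho_2>0$ because $v'\ne\pm v$ almost surely. On bounded sets,
\[
(\partial_t+L_a)(e^{6A}Q_0)=-\rho_2e^{6A}|v|Q_0+O(\varepsilon).
\]
By Dynkin's formula and Doob's inequality, the supremum of $|\varepsilon^2\int_0^te^{6A}|v|Q_0\dd s|$ up to the exit time from a ball is $O(\varepsilon)$ in $L^2$.

So, up to such exit times, the jumps of $Y$ are $O(\varepsilon)$, its drift is $\theta+o(1)$, and its bracket is $\int(6Y_+/d)\dd\theta+o(1)$, uniformly in probability. These conditions and uniqueness in law for \eqref{besq} imply convergence, by \cite[Ch.~7, Thm.~4.1]{EK}.
\end{proof}

Call frictions on $\R$ or on $(-\infty,0]$ \emph{admissible} if
\[
\sup|a|=o(\varepsilon)\qquad\text{and}\qquad\sup_s\sup_{0\le\tau\le1}\Big|\int_{s-\tau/\varepsilon^2}^sa-\bar a\tau\Big|\to0 .
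\]
For such frictions and any starting times, Lemma~\ref{diff} shows that $y=|v|^3$ converges, in the time $\tau=\varepsilon^2t$, to the Laguerre diffusion with generator
\[
\frac9{\rho d}\,y\,\partial_y^2+\Big(\frac3\rho-3\bar ay\Big)\partial_y .
\]
Let $\bar P_\tau$ be its semigroup, acting on functions of the speed. Its unique invariant law is $\gamma$. It is self-adjoint on $L^2(\gamma)$, with eigenvalues $e^{-3\bar an\tau}$, $n\ge0$.

\begin{lm}\label{adm}
The frictions of any sequence of entire solutions are admissible.
\end{lm}

\begin{proof}
We have $|\alpha|\le\varepsilon$. By Lemma~\ref{grad}, for fixed $T$, $P_{t-T,t}\vp\to e^{-\rho|v|T}\vp$ locally uniformly in $v$ and uniformly in $t$. These functions are $O(\jv)$, and the energy is bounded. Hence $\limsup\sup|\alpha|/\varepsilon\le1/(\rho T)$ for every $T$, and $\sup|\alpha|=o(\varepsilon)$.

Pass to a subsequence along which $f_0\to g\in\cP_1$. Start \eqref{besq} from the law of $|v|^3$ under $g$, and put
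\[
U_g(\theta)=1+\EE\big[X_\theta^{2/3}-X_0^{2/3}\big].
\]
Let $X^0$ be the solution from $0$ with the same noise. Then $X^0_\theta$ has the Gamma law of shape $d/3$ and mean $\theta$, and $X_\theta-X^0_\theta\ge0$ has conditional mean $X_0$. As $x^{2/3}$ is increasing, subadditive and concave,
\begin{equation}\label{Ug}
(\theta/\gamma_3)^{2/3}\le U_g(\theta)\le1+(\theta/\gamma_3)^{2/3}.
\end{equation}
Also $|U_g(\theta)-1|\le\EE|X_\theta-X_0|^{2/3}\le C\theta^{1/3}$ for $\theta\le1$. So the continuous function $U_g$ has a positive lower bound independent of $g$.

Fix $\theta_1$ and $C_2>\max_{[0,\theta_1]}|\log U_g|$. Lemma~\ref{diff} applies with $a=\alpha$ until $\theta$ reaches $\theta_1$ or $|A|$ reaches $C_2$. By \eqref{energy},
\[
e^{2A(t)}=1+\EE\big[e^{2A(t)}|v(t)|^2-|v(0)|^2\big].
\]
Given $v(0)$, the bracket has $L^3$ norm at most $C\langle v(0)\rangle$, by \eqref{mom} and the inequality $|x^2-y^2|^3\le|x^3-y^3|^2$ for $x,y\ge0$. We may therefore pass to the limit, and $e^{2A}-U_g(\theta)\to0$ uniformly up to that time. In particular $|A|$ does not reach $C_2$ first.

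Since $\theta_1$ is arbitrary, $A(\tau/\varepsilon^2)$ converges locally uniformly to $A_g(\tau)=\frac12\log U_g(\theta_g(\tau))$, where
\[
\theta_g'=\frac3\rho\,U_g(\theta_g)^{3/2},\qquad\theta_g(0)=0 .
\]
As $\tau_0\to\infty$ we have $\theta_g(\tau_0)\to\infty$ uniformly in $g$. By \eqref{Ug}, $\theta_g'/\theta_g\to3\bar a$, and hence $A_g(\tau_0+\tau)-A_g(\tau_0)\to\bar a\tau$, uniformly in $g$ and in $0\le\tau\le1$. The solutions are entire, so the time origin can be placed $\tau_0/\varepsilon^2$ before any given sequence of times. This proves the lemma.
\end{proof}

\subsection{Mixing uniformly in the field.}

\begin{lm}\label{harris}
For admissible frictions, small $\varepsilon$ and $|\varphi|\le\jv^3$,
\[
P_{s,t}\jv^6\le C+Ce^{-c\varepsilon^2(t-s)}\jv^6,\qquad
|P_{s,t}\varphi(v)-P_{s,t}\varphi(0)|\le Ce^{-c\varepsilon^2(t-s)}\jv^3 .
\]
\end{lm}

\begin{proof}
Let $P$ be the propagator over any interval of length $\varepsilon^{-2}$. By \eqref{mom}, $P|v|^p\le e^{-\bar a}|v|^p+C$ for $p=3,6$. Iterating, and using \eqref{mom} for the last incomplete step, gives the first bound.

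For the second we use Harris' argument in the form of \cite{HM}. It suffices to show that, for each $R$, the overlap of $P(v,\cdot)$ and $P(\tilde v,\cdot)$ is bounded below for $|v|,|\tilde v|\le R$ and small $\varepsilon$. A maximal coupling then contracts the mean of $1_{v\ne\tilde v}(2+\kappa|v|^3+\kappa|\tilde v|^3)$ by a fixed factor, for $\kappa$ small. By compactness we may assume that the starting points converge as $\varepsilon\to0$.

Run two independent copies. Consider the event that both speeds lie in $(1,2)$ for $\frac14\le\tau\le\frac12$ and have strictly opposite order at the two ends. It is open, and has positive probability for the limiting diffusions. Speeds are continuous in time. So with probability bounded below there is a stopping time before $\frac12\varepsilon^{-2}$ at which both speeds have the same value $r\in[1,2]$. Take it as time $0$. It remains to bound below the overlap at $t=1$, and again we may assume that $r$ and the two directions converge.

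For a history with $m$ collisions in $(0,1)$, let $O(t)$ be the product of the reflections up to time $t$. Then
\[
e^{A(1)}v(1)=O(1)\Big(v(0)+\varepsilon\int_0^1e^{A(t)}O(t)^{-1}\e\dd t\Big).
\]
Hence the map $\omega\mapsto\big(\hat v(1),\,(e^{A(1)}|v(1)|-r)/\varepsilon\big)$ converges in $C^1$ to
\[
\omega\mapsto\Big(w_m,\ \sum_{i=0}^m(t_{i+1}-t_i)\,\e\cdot w_i\Big),\qquad w_i=\mathsf R_{n_i}\cdots\mathsf R_{n_1}\hat v(0),\quad t_0=0,\ t_{m+1}=1 .
\]
Varying $n_m$ and $t_m$ shows that the limit is a submersion almost everywhere. The densities of the histories converge in $L^1$, as in Lemma~\ref{mix}. In the limit the times are uniform on the simplex and independent of the chain $(w_i)$, which has kernel $K$. By (F) it is enough to see that the two limit laws overlap.

Given the $w_i$, the second coordinate has a positive density between $\e\cdot w_{m-1}$ and $\e\cdot w_m$, and these numbers differ almost surely. So it suffices to couple the two chains so that their last two directions agree with positive probability. For $d=1$, choose $m\in\{1,2\}$ suitably for each copy. For $d\ge2$, $K$ has a symmetric, rotation invariant density on the sphere. Truncating it shows that the density of $K^2$ dominates a continuous function that is positive on the diagonal. Some power of $K$ therefore has a positive density, and the coupling exists for large $m$.
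\end{proof}

\subsection{The entropy estimate.}

Fix a stationary solution $f_*\in\cP_1$, with friction $a_*$. By Lemma~\ref{adm}, $a_*/\varepsilon^2\to\bar a$, and so $f_*(|v|^2)=1$ by \eqref{energy}. Its sixth moments are bounded by Lemma~\ref{harris}. Its speed law tends to $\gamma$, because every limit is invariant for $\bar P_\tau$.

\begin{lm}\label{ent}
Let $\widetilde P_{s,t}$ be the propagator with friction $a_*$ and collision rate $\beta(t)|v|$, where $\beta$ is continuous and $|\beta-1|\le b<1/2$. Then the relative entropy of $f_*$ with respect to $f_*\widetilde P_{s,t}$ is at most
\[
\frac{b^2}{4(1-2b)}\,d\,a_*\,(t-s).
\]
\end{lm}

\begin{proof}
We work on the invariant ball $|v|\le\varepsilon/a_*$. The measure $\dd\pi=|v|\,k(\hat v\cdot n)\dd n\dd v$ is invariant under $v\leftrightarrow v'$. For a density $g$ and a continuous $\psi$ put $g'=g(v')$, $\Delta=\psi(v')-\psi(v)$ and
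\[
F_\beta(g,\psi)=\int g\,\big[\Delta-\beta(e^\Delta-1)\big]\dd\pi,\qquad \mathcal D(g)=\int\frac{(g-g')^2}{g+g'}\dd\pi .
\]
The bracket is at most $(1-\beta)\Delta-\beta\chi(|\Delta|)$, where $\chi(x)=e^{-x}-1+x$. For $0\le y<1$,
\[
\sup_{x\ge0}\big(xy-\chi(x)\big)=y+(1-y)\log(1-y)\le\frac{y^2}{2(1-y)} .
\]
Symmetrizing, with $\vartheta=(g-g')/(g+g')$, we obtain
\[
F_\beta(g,\psi)\le\int\frac{g+g'}2\big[b|\vartheta||\Delta|-\beta\chi(|\Delta|)\big]\dd\pi\le\frac{b^2}{4(1-2b)}\,\mathcal D(g).
\]

Let $g_t$ evolve with friction $a_*$ and rate $|v|$, from the uniform density on the ball. The drift has divergence $-da_*$, and $(x-y)\log(x/y)\ge2(x-y)^2/(x+y)$. The $H$-theorem therefore gives
\[
\int g_T\log g_T+\int_0^T\mathcal D(g_t)\dd t\le\int g_0\log g_0+da_*T .
\]
(The densities are bounded, so one may differentiate $(g+\kappa)\log(g+\kappa)-\kappa\log\kappa$ along characteristics and let $\kappa\downarrow0$.) The uniform density minimizes $\int g\log g$, so the time average of $\mathcal D(g_t)$ is at most $da_*$. Now $F_\beta$ is linear and weakly continuous in $g$, and $g_t\to f_*$. Hence, for every $\psi$,
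\[
F_\beta(f_*,\psi)\le\frac{b^2}{4(1-2b)}\,da_* .
\]

Finally let $\phi\in C^1$ and $\psi_r=\log\widetilde P_{r,t}e^\phi$. The backward equation and $f_*(L_{a_*}\psi_r)=0$ give $\frac{\rm d}{{\rm d}r}f_*(\psi_r)=F_{\beta(r)}(f_*,\psi_r)$. By Jensen's inequality,
\[
f_*(\phi)-\log f_*\widetilde P_{s,t}(e^\phi)\le f_*(\psi_t)-f_*(\psi_s)\le\frac{b^2}{4(1-2b)}\,da_*(t-s).
\]
The supremum of the left side over $\phi$ is the relative entropy.
\end{proof}

Given admissible frictions $a$ on $(-\infty,0]$, put
\begin{equation}\label{lam}
\lambda(t)=a_*\int_{-\infty}^te^{-\int_s^ta}\dd s,\qquad\beta=\lambda^2,\qquad b=\sup_{t\le0}|\beta(t)-1| .
\end{equation}
Then $\dot\lambda=a_*-a\lambda$, and $b\to0$ by admissibility.

\begin{prop}[Contraction]\label{key}
Let $(f_t)_{t\le0}$ be laws of the B process with an admissible friction, whose energy is bounded in $t$. Then for small $\varepsilon$
\[
\sup_{t\le0}\Big|\frac{f_t(|v|^2)}{\beta(t)}-1\Big|\le0.92\,b .
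\]
\end{prop}

\begin{proof}
Put $\tilde v=v/\lambda$ and $\dd\tilde t=\dd t/\lambda$. Between collisions ${\rm d}\tilde v/{\rm d}\tilde t=E-a_*\tilde v$, and the collision rate in the new time is $\beta|\tilde v|$. So $\tilde v$ has the propagator $\widetilde P$ of Lemma~\ref{ent}, and its energy is $f_t(|v|^2)/\beta(t)$. As $\lambda\to1$ uniformly, Lemma~\ref{harris} and the convergence to $\bar P_\tau$ hold for $\widetilde P$ too.

Fix $t\le0$, possibly depending on $\varepsilon$, and let $s_0$ be the corresponding value of $\tilde t$. Put
\[
s_n=s_0-\frac n{3a_*},\qquad g_n=f_*\widetilde P_{s_{n+1},s_n},\qquad\psi_n=\widetilde P_{s_n,s_0}|v|^2 .
\]
By \eqref{speed} the laws of $\tilde v$ are supported in $|v|\le\varepsilon/a_*$. So Lemma~\ref{harris} gives $f_*(\psi_n)\to f_t(|v|^2)/\beta(t)$ as $n\to\infty$. Since $f_*(\psi_{n+1})=g_n(\psi_n)$,
\begin{equation}\label{tele}
\frac{f_t(|v|^2)}{\beta(t)}-1=\sum_{n\ge0}(g_n-f_*)(\psi_n).
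\end{equation}
We may assume $b>0$. By Lemma~\ref{ent}, the entropy of $f_*$ relative to $g_n$ is at most $H=db^2/(12(1-2b))$. Relative entropy dominates the squared Hellinger distance, so the Schwarz inequality gives
\begin{equation}\label{hell}
|(g_n-f_*)(\phi)|^2\le2H\,(g_n+f_*)(\phi^2).
\end{equation}
Take $\phi=\psi_n-\psi_n(0)$. By Lemma~\ref{harris}, the $n$th term of \eqref{tele} has modulus at most $Cbe^{-cn}$.

Now fix $n$ and let $\varepsilon\to0$. The speed laws of $g_n$ and $f_*$ tend to $\gamma$, with bounded sixth moments. Also $0\le\psi_n\le C\jv^2$, and $\psi_n\to\bar\psi_n:=\bar P_{n/(3\bar a)}r^2$ locally uniformly. Let $\phi=\min\{\bar\psi_n,R\}$. The entropy inequality gives, for small $x>0$,
\[
\pm(f_*-g_n)(\phi)\le\frac Hx+\frac1x\log g_n\big(e^{\pm x(\phi-g_n(\phi))}\big)\le\frac Hx+\frac x2\Var_{g_n}\phi+C_Rx^2 .
\]
Since $H\to0$, optimizing in $x$ gives $|(g_n-f_*)(\phi)|\le\sqrt H\,\big(\sqrt{2\Var_\gamma\phi}+o(1)\big)$. We bound the contribution of $\psi_n-\phi$ by \eqref{hell}, and let $R\to\infty$ after $\varepsilon\to0$. With the spectral gap of $\bar P_\tau$ and \eqref{var}, this yields
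\[
\limsup_{\varepsilon\to0}\frac{|(g_n-f_*)(\psi_n)|}b\le\sqrt{\frac d6\Var_\gamma\bar\psi_n}\le e^{-n}\sqrt{\frac d6\cdot\frac2d}=\frac{e^{-n}}{\sqrt3}.
\]
The proposition follows by dominated convergence, because $\sum_{n\ge0}e^{-n}/\sqrt3=0.913\ldots$
\end{proof}

\subsection{Conclusion of the proof.}

The friction of an entire solution is admissible by Lemma~\ref{adm}. Letting $s\to-\infty$ in \eqref{energy} shows that its energy is $1$. Proposition~\ref{key} then gives $b/(1+b)\le0.92\,b$. Since $b\to0$, this forces $b=0$ for small $\varepsilon$. Hence $\lambda\equiv1$ and $\alpha\equiv a_*$, which is (S1).

Suppose that (S2) fails for infinitely many $\varepsilon$, so that $\hat\eta(\xi)=-1$ for some $\xi$ with $\re\xi\ge0$. Fix such an $\varepsilon$ for the moment, and put $a(t)=a_*+\kappa\re e^{\xi t}$ for $t\le0$. Let $(f_t)_{t\le0}$ be a limit point of $f_*P^a_{s,t}$ as $s\to-\infty$. The following estimates hold as $\kappa\to0$, uniformly in $t\le0$.

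The measures $f_t$ are supported in a fixed ball, and by \eqref{duh} and \eqref{d1}
\[
(f_t-f_*)(\varphi)=-\kappa\int_{-\infty}^t\re(e^{\xi s})\,f_s(DP^{a_*}_{s,t}\varphi)\dd s .
\]
This shows first that $f_t\to f_*$ weakly, and then that
\[
f_t(E\cdot v)=a_*-\kappa\re\big(e^{\xi t}\hat\eta(\xi)\big)+o(\kappa)=a(t)+o(\kappa).
\]
So the bounded function $U=f_t(|v|^2)$ satisfies $\dot U=2a(1-U)+o(\kappa)$, and $U=1+o(\kappa)$. On the other hand, \eqref{lam} gives $\lambda(t)=1-\kappa\re\big(e^{\xi t}/(\xi+a_*)\big)+O(\kappa^2)$. Taking $t=0$ shows that $b$ is of exact order $\kappa$. Therefore $b^{-1}\sup|U/\beta-1|\to1$.

Choosing $\kappa$ small enough for each $\varepsilon$, we obtain admissible frictions that contradict Proposition~\ref{key}. This proves (S2), and with it Theorem~\ref{stab}. \qed

\section{Propagation of chaos}\label{secchaos}

Let $\Phi\in C^1$ be a function of $z_1,\dots,z_\ell$ with $|\nabla_{z_i}\Phi|\le1$ and $\Phi(0)=0$. Put $\Phi_s=P_{s,t}^{\otimes\ell}\Phi$ and $S=\sum_{i\le\ell}\langle v_i\rangle$. The event $G$ is determined at time $0$, so Dynkin's formula gives
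\begin{equation}\label{main}
(W_t^{N,\ell}-f_t^{\otimes\ell})(\Phi)=(W_0^{N,\ell}-f_0^{\otimes\ell})(\Phi_0)+\EE\,1_{G^c}\big[\Phi(Z(t))-\Phi_0(Z(0))\big]-\int_0^t\EE_G\big[\delta(s)\,D\Phi_s(Z(s))\big]\dd s .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{chaos}]
By Theorem~\ref{stab}, both \eqref{d1} and \eqref{compeq} hold on $I$. Thus $|\Phi_s|\le CS$ and $|\nabla_{z_i}\Phi_s|\le C\langle v_i\rangle e^{-c(t-s)}$. By symmetry and the conservation of energy, the last two terms of \eqref{main} are bounded by
\begin{equation}\label{two}
C\ell\,\EE\big[1_{G^c}(1+u_N)\big]+C\ell\sup_{s\in I}\|\delta(s)\| .
\end{equation}
The expectation here is at most $C\,\EE|u_N-u|^p$, for $p=1$ and for $p=2$.

In (b) the first term of \eqref{main} vanishes. We have $m_N(0)\le C$ and, by independence, $\EE|u_N-u|^2+\cE_N(t)^2\le C/N$. So \eqref{two} is at most $C\ell/\sqrt N$.

In (a), the functions $\Phi_0$ and $h_{0,t}$ are locally equicontinuous and grow at most linearly, uniformly in $\Phi$ and $t\in I$. The energies are bounded, $W_0^{N,\ell}\to f_0^{\otimes\ell}$, and $\mu_0\to f_0$ in probability. So the first term of \eqref{main} and $\cE_N(t)$ tend to $0$ uniformly. Since $m_N(0)\le C\sqrt N$, so does \eqref{two}.

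In (c), the velocity marginal of $f_t$ converges by (S1), and the positions become uniform by \eqref{d1}. Thus $f_t\to f_*$, which also gives uniqueness. Apply \eqref{main} with $W^N_t\equiv W_*^N$ and $f_t\equiv f_*$. The first term tends to $0$ as $t\to\infty$ by \eqref{d1}. The second vanishes, and the third is at most $C\ell/\sqrt N$ by Theorem~\ref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The first two terms of \eqref{main} are $O(\ell/N)$. By \eqref{d2}, $D\Phi_s$ and its gradient in each $z_j$ are bounded by $Ce^{-c(t-s)}S$. So \eqref{weak} follows if we show that
\begin{equation}\label{cov}
\big|\EE_G[\delta(s)F(Z(s))]\big|\le C\ell^2/N
\end{equation}
for every $C^1$ function $F$ of $z_1,\dots,z_\ell$ with $|F|\le S$ and $|\nabla_{z_j}F|\le S$.

Put $F_r=P_{r,s}^{\otimes\ell}F$, evaluated at $Z(r)$. By \eqref{speed} and \eqref{d2}, $|F_r|\le CS$ and $|\nabla_{z_j}F_r|\le Ce^{-c(s-r)}S$. Put $\Theta=|E|^2(1/u_N-1/u)$. The computation that gives \eqref{ric} also gives
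\begin{equation}\label{sde}
\dd\delta=\big(\Theta-(2\alpha+\rho)\delta-\delta^2\big)\dd t+\dd M ,
\end{equation}
where $M$ is a martingale that jumps by $E\cdot(v_i'-v_i)/(Nu_N)$ when particle $i$ collides. We know that $\|\Theta\|^2+\|\delta(r)\|^2\le C/N$. By symmetry, $\EE_G[YS^2]\le C\ell^2\,\EE_GY$ for every symmetric $Y\ge0$.

Let $Y$ be $\Theta$ or $\delta(0)$. It is a smooth function of the sample means $u_N$ and $\mu_0(v)$, and it vanishes at their expectations. Linearizing, we get $1_GY=\mu_0(\phi)+\mathcal R$, with $f_0(\phi)=0$, $|\phi|\le C\jv^2$ and
\[
|\mathcal R|\,\mu_0(\jv)\le C\big(|u_N-u|^2+|(\mu_0-f_0)(v)|^2\big).
\]
On $G$ this is Taylor's formula, and on $G^c$ each factor on the left is at most $C|u_N-u|$. By independence, only the particles $i\le\ell$ contribute to $\EE[\mu_0(\phi)F_0]$. Hence $|\EE_G[YF_0]|\le C\ell^2/N$.

Since $\frac{\rm d}{{\rm d}r}\EE_G[\Theta F_r]=-\EE_G[\Theta\,\delta\,DF_r]=O(e^{-c(s-r)}\ell^2/N)$, we have $|\EE_G[\Theta F_r]|\le C\ell^2/N$ for all $r\le s$. Finally, by \eqref{sde},
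\[
\frac{\rm d}{{\rm d}r}\EE_G[\delta F_r]=-(2\alpha+\rho)\,\EE_G[\delta F_r]+\EE_G\big[\Theta F_r-\delta^2F_r-\delta^2DF_r+\Gamma_r\big].
\]
Here $\Gamma_r$ comes from the simultaneous jumps of $\delta$ and $F_r$. Only the particles $i\le\ell$ contribute to it, so $|\Gamma_r|\le CS^2/N$. The last expectation is therefore $O(\ell^2/N)$. As $\alpha\to a_*>0$, integration gives \eqref{cov}.

We turn to the lower bounds. Let $f_0$ be the point mass at $(0,\sqrt u\,\e)$, and fix $0<t<\log2$. Then $u_N=u$, and the speeds are bounded up to time $t$. Since $\sum_i(|v_i|^2-u)=0$,
\[
\EE\big[(|v_1|^2-u)(|v_2|^2-u)\big]=-\frac{\EE(|v_1|^2-u)^2}{N-1}=-\frac{\Var_{f_t}(|v|^2)+o(1)}N .
\]
The variance is positive, because a B particle that has collided once is slower than one that has not collided. The same observable has mean $0$ under $f_t^{\otimes2}$. After a cutoff at large speeds, this shows that the order in \eqref{weak} is attained.

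A particle that has not collided has velocity $w_N\e$ in the A process and $w\e$ in the B process, where $\dot w_N=|E|-\alpha_Nw_N$ and $\dot w=|E|-\alpha w$. Now $\Theta=\delta(0)=0$ and $w>0$. So \eqref{sde} gives
\[
w_N(t)-w(t)=-\int_0^tg(r)\dd M_r+O(1/N)\quad\text{in }L^1,
\]
with $g$ deterministic, continuous and positive on $[0,t)$. The jumps of $\sqrt NM$ are $O(N^{-1/2})$. Its bracket converges to $|E|^2u^{-2}\int f_r(Q)\dd r$, with $Q$ as in Lemma~\ref{diff}, and $f_r(Q)\ge e^{-r}Q(w(r)\e)>0$. By the martingale central limit theorem, $\sqrt N(w_N(t)-w(t))$ has a nondegenerate Gaussian limit. For the $1$-Lipschitz function $\varphi=(\kappa N^{-1/2}-|v-w(t)\e|)_+$ we have
\[
(f_t-W_t^{N,1})(\varphi)\ge\frac\kappa{\sqrt N}\Big(2e^{-t}-1-\PP\big\{\sqrt N|w_N(t)-w(t)|<\kappa\big\}\Big).
\]
For small $\kappa$ and large $N$ this is at least $c/\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
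Let $\nu$ be smooth and nondecreasing, equal to $1/n$ on $[0,1]$ and to $n$ on $[1+1/n,\infty)$. A direct computation, as in \cite{BL}, shows that the invariant law for a constant friction $a>0$ has the density
\[
f^a(v)\propto\frac1{1-av}\exp\Big(-\int_0^{|v|}\frac{2ar\,\nu(r)}{1-a^2r^2}\dd r\Big),\qquad|v|<1/a .
\]
Let $U(a)=f^a(v^2)$. From $f^a(L_av^2)=0$ we get $a=f^a(v)/U(a)$. So $f^a$ is a stationary solution of the VBE with energy $U(a)$.

For $a<1$ and $n\to\infty$, the speed law of $f^a$ tends to the law on $[0,1]$ proportional to $(1-a^2r^2)^{-1}\dd r$. Its second moment increases strictly with $a$. Fix $n$ so large that $u:=U(1/4)<U(1/2)$. As $U$ is continuous and $U(a)\le a^{-2}$, there is $a'>1/2$ with $U(a')=u$. Thus $f^{1/4}\ne f^{a'}$ are stationary solutions with the same energy. Rescaling independent samples gives chaotic data for each of them on the sphere $\{u_N=u\}$.

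For fixed $N\ge2$, the velocity process on this sphere forgets its initial law. Indeed, $\dot\alpha_N=1/u-\alpha_N^2$ between collisions, so the flow takes every point except $-V_*$ to $V_*=\sqrt u\,(1,\dots,1)$. One collision removes the system from a small neighborhood of $-V_*$. So any neighborhood of $V_*$ is reached at a fixed time with probability bounded below, uniformly in the starting point. Starting from $V_*$, let each particle collide twice at coinciding times, as in Lemma~\ref{mix}. Separating the two collisions of particle $i$ moves the endpoint along the projection of the $i$th coordinate vector on the tangent space. These projections span that space, so the endpoint map is a submersion on an open set of histories. By (F), the laws started near $V_*$ overlap uniformly, and Doeblin's argument applies.

The one-particle velocity marginals of our two systems therefore merge as $t\to\infty$, for each $N$. So for at least one of the two systems, $\limsup_N\sup_t\cW(W_t^{N,1},f_t)\ge\frac12\cW(f^{1/4},f^{a'})>0$.
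\end{proof}

\appendix

\section{The Boltzmann equation for measures.}\label{app}

Fix $u>0$ and a probability measure $f_0$ with $f_0(|v|^2)\le u$. By a solution of \eqref{BE} we mean $f_t=f_0P^\alpha_{0,t}$, with $\alpha$ continuous and $\alpha(t)=f_t(E\cdot v)/u$. Since $L_\alpha|v|^2=2E\cdot v-2\alpha|v|^2$, every solution satisfies
\begin{equation}\label{energy}
u-f_t(|v|^2)=e^{-2\int_s^t\alpha}\big(u-f_s(|v|^2)\big).
\end{equation}
So $\cP_u$ and the condition $f(|v|^2)=u$ are preserved, and $|\alpha|\le|E|/\sqrt u$.

For a continuous $a$ on $[0,T]$ with $|a|\le2|E|/\sqrt u$, let $\mathcal Ta(t)$ be $f_0P^a_{0,t}(E\cdot v)/u$, truncated to the same range. By \eqref{duh} and \eqref{d1},
\[
|\mathcal Ta(t)-\mathcal T\tilde a(t)|\le C\int_0^t|a-\tilde a| .
\]
Picard iteration gives a unique fixed point. By \eqref{energy} the truncation never becomes active, so there is a unique global solution.

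The same estimates and Gronwall's lemma show that $\alpha$ and $f_t$ depend continuously on $(f_0,u)$, for weak convergence with bounded energy. Here we use that $P_{0,t}\varphi$ is continuous and grows at most linearly when $\nabla\varphi$ is bounded.

Finally, $\cP_u$ is compact and convex. By the Schauder--Tychonoff theorem, the time $2^{-n}$ map has a nonempty compact set of fixed points. These sets decrease with $n$, and any point of their intersection is a stationary solution.

\begin{thebibliography}{99}

\bibitem{ABP} D.~E. Aleksandrova, V.~I. Bogachev, and A.~Yu. Pilipenko. On the convergence of induced measures in variation. {\em Sb. Math.}, 190:1229--1245, 1999.

\bibitem{BH} Y.~Bakhtin and T.~Hurth. Invariant densities for dynamical systems with random switching. {\em Nonlinearity}, 25:2937--2952, 2012.

\bibitem{BLMZ} M.~Bena\"{\i}m, S.~Le Borgne, F.~Malrieu, and P.-A. Zitt. Qualitative properties of certain piecewise deterministic Markov processes. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 51:1040--1075, 2015.

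\bibitem{BCELM} F.~Bonetto, E.~A. Carlen, R.~Esposito, J.~L. Lebowitz, and R.~Marra. Propagation of chaos for a thermostated kinetic model. {\em J. Stat. Phys.}, 154:265--285, 2014. arXiv:1305.7282.

\bibitem{BCKL} F.~Bonetto, N.~Chernov, A.~Korepanov, and J.~L. Lebowitz. Autonomous evolution of electron speeds in a thermostatted system: exact results. arXiv:1809.00016.

\bibitem{BDLR} F.~Bonetto, D.~Daems, J.~L. Lebowitz, and V.~Ricci. Properties of stationary nonequilibrium states in the thermostatted periodic Lorentz gas: the multiparticle system. {\em Phys. Rev. E}, 65:051204, 2002.

\bibitem{BL} F.~Bonetto and J.~L. Lebowitz. Nonequilibrium stationary solutions of thermostated Boltzmann equation in a field. arXiv:0909.4958.

\bibitem{BLo} F.~Bonetto and M.~Loss. Entropic chaoticity for the steady state of a current carrying system. arXiv:1212.6280.

\bibitem{CMW} E.~Carlen, D.~Mustafa, and B.~Wennberg. Propagation of chaos for the thermostatted Kac master equation. {\em J. Stat. Phys.}, 158:1341--1378, 2015.

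\bibitem{Ca} R.~Castorrini. Mean-field limit and Vlasov equation for a Gaussian-thermostatted Lorentz gas. arXiv:2610.27992.

\bibitem{CD} N.~Chernov and D.~Dolgopyat. The Galton board: limit theorems and recurrence. {\em J. Amer. Math. Soc.}, 22:821--858, 2009.

\bibitem{CT} R.~Cortez and H.~Tossounian. Uniform propagation of chaos for the thermostated Kac model. arXiv:2001.08262.

\bibitem{DT} F.~Delarue and A.~Tse. Uniform in time weak propagation of chaos on the torus. arXiv:2104.14973.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. {\em Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{GLS} G.~Gripenberg, S.-O. Londen, and O.~Staffans. {\em Volterra Integral and Functional Equations}. Cambridge University Press, 1990.

\bibitem{HM} M.~Hairer and J.~C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In {\em Seminar on Stochastic Analysis, Random Fields and Applications VI}, pages 109--117. Birkh\"auser, 2011.

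\bibitem{Kac} M.~Kac. Foundations of kinetic theory. In {\em Proc. Third Berkeley Symp. Math. Statist. Probab.}, vol.~3, pages 171--197, 1956.

\bibitem{KCPL} E.~Kwon, H.-M. Chun, H.~Park, and J.~S. Lee. Fluctuation-response inequalities for kinetic and entropic perturbations. arXiv:2411.18108.

\bibitem{MM} S.~Mischler and C.~Mouhot. Kac's program in kinetic theory. {\em Invent. Math.}, 193:1--147, 2013.

\bibitem{RT} K.~Ravishankar and L.~Triolo. Diffusive limit of the Lorentz model with a uniform field starting from the Markov approximation. {\em Markov Process. Related Fields}, 5:385--421, 1999.

\bibitem{Ta} H.~Tanaka. Probabilistic treatment of the Boltzmann equation of Maxwellian molecules. {\em Z. Wahrsch. Verw. Gebiete}, 46:67--105, 1978.

\end{thebibliography}

\end{document}
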